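# Faster modulation shortens every Brownian queue: Ross's conjecture for Markov-modulated Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross conjectured in 1978 that the mean workload of a queue decreases when its random environment is speeded up. This was known only under monotonicity or dependence assumptions on the environment, and it was recently shown to fail for general service times. We prove it for reflected Brownian motion whose drift is an arbitrary stationary process. It follows that the variance-weighted mean content of a Markov-modulated Brownian buffer never increases with the modulation speed. For Ross's original queue with light-tailed service times, we deduce that the conjecture holds up to a logarithmic error, uniformly over all environments and loads. In a finite Brownian buffer, by contrast, faster modulation can multiply the loss rate by an arbitrarily large factor.

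## 1. Introduction

Latouche and Nguyen [9] compute the stationary distribution of a buffer driven by a Markov-modulated Brownian motion (MMBM) whose parameters are changed by feedback. They then test numerically which changes relieve congestion: a stronger drift, a smaller variance, or faster cycling of the phases. Matrix formulas evaluate any given model, but they do not say in which direction a change acts. For the speed of the environment this is an old problem, even without feedback.

Consider a single-server queue with i.i.d. service times distributed as $S$. Arrivals are Poisson with random intensity $\lambda(ct)$, where $\lambda$ is stationary and ergodic and $\rho=E\lambda(0)\,ES\in(0,1)$. Let $w_G(c)$ be the mean stationary workload. *Ross's second conjecture* [15] is that $w_G$ is nonincreasing in $c$.

### Previous results

- Rolski [14] proved that $w_G(c)$ is at least the mean workload under constant intensity.
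- Chang, Chao and Pinedo [3] proved monotonicity for a special class of Markov environments.
- Bäuerle and Rolski [2] proved it for Markov chains that are stochastically monotone in both time directions. Miyoshi and Rolski [12] proved it under a more general dependence condition.
- Leskelä [10] listed the general case as open in 2022.
- A September 2026 preprint [16] gives finite-state counterexamples. It also gives an exact criterion for the second-order light-traffic version of the conjecture, but not for all loads.

To my knowledge, monotonicity at all loads and in all environments was not known for any service law, or for the Brownian model.

### New results

Let $B$ be a standard Brownian motion. Let $A$ be an independent càdlàg process with stationary increments and $A_0=0$. For $\sigma>0$, put
$$
w(c)=E\sup_{t\ge0}\{c^{-1}A_{ct}+\sigma B_t\}\in[0,\infty].
$$
If $A_t=\int_{-t}^0\mu(s)\,ds$ for a stationary process $\mu$, then $w(c)$ is the stationary mean of reflected Brownian motion with drift $\mu(ct)$ and variance $\sigma^2$.

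**Theorem 1.** *The function $w$ is nonincreasing on $(0,\infty)$.*

*Suppose in addition that $EA_t=-\bar m t$ with $\bar m>0$, that $E\sup_t(A_t+kt)<\infty$ for every $k<\bar m$, and that $A$ is not almost surely the line $-\bar mt$. Then $w$ is strictly decreasing, with limit $\sigma^2/(2\bar m)$.*

The first assertion needs no Markov property, reversibility, mixing or moment assumption. Equivalently, multiplying the Brownian variance by $\kappa\ge1$ multiplies the mean content by at most $\kappa$.

Next consider an MMBM reflected at $0$. Its phase process has irreducible finite generator $cQ$ and stationary law $\pi$. In phase $i$ the drift is $\mu_i$ and the variance is $\sigma_i^2>0$, with $\sum_i\pi_i\mu_i<0$. Let $(W,J)$ be the stationary level and phase.

**Corollary 2.** *For every such MMBM, $E[\sigma_J^2W]$ is nonincreasing in $c$. It is strictly decreasing unless $\mu_i/\sigma_i^2$ is constant.*

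*Suppose the points $(\mu_i,\sigma_i^2)$ are not all equal and lie on a line $\alpha\mu+\beta\sigma^2=1$. Then, for every $Q$, the mean $EW$ is strictly decreasing in $c$ if $\beta>0$, constant if $\beta=0$, and strictly increasing if $\beta<0$.*

The case $\beta>0$ includes constant variance. It also includes the usual diffusion model of a Markov-modulated Poisson queue, in which $\mu_i=\lambda_iES-1$ and $\sigma_i^2=\lambda_iES^2$. Gupta et al. [5] study the corresponding question for a two-phase exponential queue.

For Ross's original model, Theorem 1 limits the size of every counterexample with light-tailed service.

**Theorem 3.** *Suppose $S$ has a finite exponential moment. There is a constant $C$, depending only on the law of $S$, such that for every stationary ergodic intensity and all $c<c'$,*
$$
w_G(c')\le w_G(c)+C\log\bigl(2+w_G(c)\bigr).
$$
*Moreover, for $\rho\ge1/2$,*
$$
w_G(c')\le\Bigl(1+C(1-\rho)\log\frac1{1-\rho}\Bigr)w_G(c).
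$$

Thus Ross's conjecture is asymptotically true in heavy traffic, uniformly in the environment and in both speeds. Section 4 also shows that some error term is necessary at every load.

Finally, consider the two-sided buffer underlying [9]. Its loss rate is the long-run growth rate of the upper regulator.

**Theorem 4.** *For every $K$ there is a finite-state MMBM with unit variance and negative drifts, and a level $b$, with the following property. Replacing $Q$ by $\frac65Q$ multiplies the loss rate of the buffer $[0,b]$ by more than $K$. In the infinite buffer, it multiplies $E(W-b)^+$ by more than $K$.*

In particular, Theorem 1 does not extend to the increasing convex order, which is what the earlier stochastic comparison methods yield.

**Method.** We pair a periodic forward equation with its adjoint. Liu, Lou, Peng and Zhou [11] used such a pairing to prove that certain principal eigenvalues are monotone in the frequency. The inequalities needed here are different. They pass through $-\int F\log F$, the cumulative residual entropy of Rao et al. [13].

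## 2. The periodic inequality

Let $m$ be a smooth periodic function with mean $\bar m>0$. A bar denotes the average over one period in $t$. Take $B$ two-sided, and for $v>0$ and $0<k<\bar m$ define
$$
W^v_t=\sup_{s\le t}\Bigl\{\sqrt{2v}\,(B_t-B_s)-\int_s^tm\Bigr\},\qquad
g(v)=\overline{EW^v_t},\qquad
\gamma_k=\overline{\sup_{s\le t}\int_s^t(k-m)}.
\tag{1}
$$

**Proposition 5.** *The function $g$ is differentiable, and for every $\zeta>0$,*
$$
vg'(v)\le g(v)-\frac23e^{-\zeta}\Bigl(g(v)-\frac vk-\frac{\gamma_k}\zeta\Bigr)^+ .
$$

The essential statement is $vg'\le g$. The last term is used only for strict monotonicity.

Dividing the level by $\sqrt v$ reduces the proof to $v=1$. Put $F(x,t)=P(W^1_t>x)$. Let $U(x,t)$ be the expected time the buffer needs to reach $0$ from level $x$ at time $t$. Write
$$
p=-F_x,\qquad V=U_x,\qquad z=-\log F.
$$

**Lemma 6.** *The functions $F$ and $U$ are smooth on $[0,\infty)\times\mathbb R$ and periodic in $t$. They satisfy*
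$$
F_t=F_{xx}+mF_x,\quad F(0,t)=1;\qquad
U_t+U_{xx}-mU_x+1=0,\quad U(0,t)=0.
\tag{2}
$$
*The functions $e^{\bar mx}F$, $e^{\bar mx}p$ and $V$ lie between positive constants. Every derivative of $F$ is $O(e^{-\bar mx})$, and every derivative of $U$ of positive order is bounded.*

*Proof.* The difference $\int_s^tm-\bar m(t-s)$ is bounded. Comparison with constant drift therefore shows that $e^{\bar mx}F$ lies between positive constants and that $U-x/\bar m$ is bounded.

The value $F(x,t)$ is the probability that the diffusion
$$
s\mapsto x-\sqrt2(B_t-B_{t-s})+\int_{t-s}^tm
$$
ever hits $0$. So (2) consists of the Kolmogorov equations for a hitting probability and a mean hitting time.

We now use standard parabolic theory [17]. The coefficients and boundary data are smooth, so the solutions are smooth up to the boundary. Interior derivative estimates for $F$ and $U-x/\bar m$ give the upper bounds.

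The functions $p$ and $V$ are nonnegative, nonzero, periodic solutions of the corresponding homogeneous equations. They are positive for $x>0$ by the strong maximum principle, and at $x=0$ by Hopf's lemma.

For a large fixed $L$, the integrals $e^{\bar mx}\int_x^{x+L}p$ and $\int_x^{x+L}V$ are bounded below by a positive constant. Harnack's inequality and periodicity give $\sup\le C\inf$ for each of $p$ and $V$ on $[x,x+L]\times\mathbb R$, uniformly in $x\ge1$. The lower bounds follow. ∎

In particular, $z/x$ and $U/x$ are smooth up to $x=0$ and lie between positive constants. These facts justify all the integrations by parts below.

*Proof of Proposition 5.* Write
$$
\langle f\rangle=\overline{\int_0^\infty f(x,t)\,dx},\qquad
\mathcal L=\partial_t-\partial_x^2-m\partial_x .
$$
Then $g(1)=\langle F\rangle$. Suppose $f$ is smooth and periodic, vanishes at $x=0$, and decays exponentially together with its derivatives. The equation for $U$ gives
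$$
\langle f\rangle=\langle U\mathcal Lf\rangle.
\tag{3}
$$

**Step 1: the derivative.** Let $F^v$ be the tail function of $W^v_t$. Then $\mathcal L(F^v-F)=(v-1)F^v_{xx}$, so (3) yields
$$
\frac{g(v)-g(1)}{v-1}=\langle UF^v_{xx}\rangle=-\langle VF^v_x\rangle=\overline{E\,V(W_t^v,t)}.
$$
The function $V$ is bounded and continuous, and $W^v_t$ is almost surely continuous in $v$. Hence
$$
g'(1)=\langle pV\rangle=\langle FR\rangle,\qquad\text{where } R=\frac{pV}{F}=z_xV.
\tag{4}
$$

**Step 2: a Jacobian identity.** The drift cancels from the Jacobian of $(F,U)$. Indeed, by (2),
$$
F_tU_x-F_xU_t=(-p_x-mp)V+p(-V_x+mV-1)=(F-pV)_x .
$$
Put $\chi=\sqrt{zU}$ and $\Gamma=\frac23z^{1/2}U^{3/2}$. Both are smooth and vanish at $x=0$. Regarded as a function of $(F,U)$, $\Gamma$ has partial derivative $\chi$ in $U$. Therefore
$$
(\Gamma F_t)_x-(\Gamma F_x)_t=\chi\,(F_tU_x-F_xU_t)=\chi\,(F-pV)_x .
$$
Applying $\langle\cdot\rangle$ annihilates the left side. Integrating the right side by parts gives $\langle pV\chi_x\rangle=\langle p\chi\rangle$.

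By the arithmetic–geometric mean inequality,
$$
\chi_x=\frac{z_xU+zV}{2\sqrt{zU}}\ge\sqrt{z_xV}=\sqrt R .
$$
Since $pV=FR$, we obtain
$$
\langle FR^{3/2}\rangle\le\langle p\sqrt{zU}\rangle.
\tag{5}
$$

**Step 3: eliminating $U$.** The function $Fz=-F\log F$ vanishes at $x=0$ and satisfies $\mathcal L(Fz)=p^2/F$. By (3), $\langle Up^2/F\rangle=\langle Fz\rangle$. The Cauchy–Schwarz inequality gives
$$
\langle p\sqrt{zU}\rangle\le\langle Fz\rangle^{1/2}\langle Up^2/F\rangle^{1/2}=\langle Fz\rangle.
\tag{6}
$$
Combining (4)–(6) with the inequality $R\le\frac23R^{3/2}+\frac13$, we get
$$
g'(1)\le\langle F\rangle-\tfrac23\bigl(\langle F\rangle-\langle Fz\rangle\bigr).
\tag{7}
$$

**Step 4: the averaged quantile is concave.** For fixed $t$, let $X(\cdot,t)$ be the inverse of $x\mapsto z(x,t)$. Use $(z,t)$ as independent variables and put $r=X_z$. By Lemma 6, $r$ lies between positive constants.

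The equation for $F$ reads $z_t=z_{xx}-z_x^2+mz_x$. In the new variables it becomes
$$
X_t=r^{-1}-(r^{-1})_z-m(t).
$$
Differentiate in $z$, which removes $m$, and multiply by $r^2$:
$$
\tfrac13(r^3)_t=r_{zz}-r_z-2r_z^2/r .
$$
Averaging over a period gives $\bar r''\ge\bar r'$. If $\bar r'$ were positive somewhere, it would grow exponentially from there on, contradicting the boundedness of $\bar r$. Hence $\bar r$ is nonincreasing.

Since $dx=r\,dz$, we have $\langle F\rangle=\int_0^\infty e^{-z}\bar r\,dz$ and
$$
\langle F\rangle-\langle Fz\rangle=\int_0^\infty(1-z)e^{-z}\bar r\,dz=\int_0^\infty ze^{-z}|\bar r'|\,dz\ge0 .
$$
By (7), this already proves $g'(1)\le g(1)$.

For the refinement, the last integral is at least
$$
e^{-\zeta}\int_0^\zeta z|\bar r'|\,dz
=e^{-\zeta}\int_0^\zeta\bigl(\bar r(z)-\bar r(\zeta)\bigr)dz
\ge e^{-\zeta}\bigl(\langle F\rangle-\bar r(\zeta)\bigr).
$$
Splitting the supremum in (1) bounds $W^1_t$ by an exponential variable of rate $k$ plus $\sup_{s\le t}\int_s^t(k-m)$. Thus
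$$
\zeta\,\bar r(\zeta)\le\bar X(\zeta)\le\zeta/k+\gamma_k .
$$
Substitution in (7) completes the proof. ∎

We will use Proposition 5 in integrated form. Put $\varphi(v)=g(v)/v$. For $v_1<v_2$, let $\theta=\frac23e^{-\zeta}(1-v_1/v_2)$. The mean value theorem gives
$$
\varphi(v_2)\le\varphi(v_1),\qquad
(1+\theta)\varphi(v_2)\le\varphi(v_1)+\theta\Bigl(\frac1k+\frac{\gamma_k}{\zeta v_1}\Bigr).
\tag{8}
$$
Both inequalities are linear in the nonnegative quantities $\varphi(v_1)$, $\varphi(v_2)$ and $\gamma_k$. They are therefore preserved under limits and expectations.

## 3. Arbitrary environments

**Lemma 7.** *Let $m$ be any smooth function on $[0,T]$. In (1), restrict the suprema to $0\le s\le t$ and average over $t\in[0,T]$. Then (8) holds for all $k,\zeta>0$.*

*Proof.* We insert a short interval that almost empties the buffer, and repeat periodically. For large $n$, extend $m$ to a smooth function $m_n$ of period $T+1/n$ such that
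$$
\int_T^{T+1/n}m_n=n,\qquad m_n\ge-K,
$$
with $K>0$ independent of $n$. The mean of $m_n$ tends to infinity, so (8) eventually applies to it. Fix $v$. Let $W^{(n)}$ be the periodic buffer process, and let $W$ be the process on $[0,T]$ started empty.

For $s\le1/n$ we have $-\int_{-s}^0m_n\le K/n$. For $s\ge1/n$, the interval $[-s,0]$ contains at least $(s+T)/(2T+2)$ complete inserted intervals, so
$$
-\int_{-s}^0m_n\le Ks-\frac{n(s+T)}{2T+2}.
$$
It follows that $EW^{(n)}_0\to0$.

On $[0,T]$ we have $W_t\le W^{(n)}_t\le W_t+W_0^{(n)}$. On $[T,T+1/n]$, the mean $EW_t^{(n)}$ is uniformly bounded because $m_n\ge-K$. Hence the periodic value of $g(v)$ converges to the finite-horizon value. The same argument, without Brownian noise and with $m_n-k$ in place of $m_n$, gives the convergence of $\gamma_k$. ∎

For a process $Y$ with $Y_0=0$, define
$$
M_T(Y)=\frac1T\int_0^TE\sup_{0\le s<t}Y_s\,dt,\qquad M_\infty(Y)=E\sup_{s\ge0}Y_s .
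$$
These functionals are monotone, subadditive and positively homogeneous. Also $M_T\uparrow M_\infty$ as $T\to\infty$.

**Proposition 8.** *Let $A$ be càdlàg with stationary increments, independent of $B$, with $A_0=0$. For every $T\in(0,\infty]$, the inequalities (8) hold with*
$$
\varphi(v)=v^{-1}M_T(A+\sqrt{2v}\,B),\qquad \gamma_k=M_T\bigl((A_s+ks)_{s\ge0}\bigr).
$$

*Proof.* Let $T<\infty$ and fix a path $a$ of $A$. Redefine $a(s)=a(T-)$ for $s\ge T$. Put $a_n(s)=\int_0^1a(s+u/n)\psi(u)\,du$, where $\psi$ is a smooth probability density supported in $(0,1)$.

Apply Lemma 7 with $m(t)=-a_n'(T-t)$ and reverse time. This gives (8) with
$$
g(v)=\frac1T\int_0^TE\sup_{t\le s<T}\bigl\{a_n(s)-a_n(t)+\sqrt{2v}(B_s-B_t)\bigr\}\,dt,
$$
and with $\gamma_k$ given by the same expression with $k(s-t)$ in place of the Brownian term.

By right-continuity, $a_n\to a$ pointwise. For continuous $f$ and $t<T$, we also have
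$$
\sup_{[t,T)}(a_n+f)\le\sup_{[t,T)}(a+f)+o(1),
$$
so these suprema converge. Dominated convergence gives (8) for $a$ itself.

Now take expectations over $A$ and use stationarity of its increments. This proves the claim for finite $T$. Letting $T\to\infty$ gives the remaining case. ∎

*Proof of Theorem 1.* Take $T=\infty$. Brownian scaling gives
$$
w(c)=c^{-1}M_\infty(A+\sigma\sqrt c\,B)=\tfrac12\sigma^2\,\varphi(\tfrac12\sigma^2c).
$$
The first inequality in (8) proves monotonicity.

Now make the additional assumptions. Splitting the supremum gives $\varphi(v)\le1/k+\gamma_k/v<\infty$ for $0<k<\bar m$. We claim that $\varphi(v)>1/\bar m$, which is a strict Brownian form of Rolski's bound.

Let $\tau$ be the almost surely unique maximizer of $Y_t=\sqrt{2v}B_t-\bar mt$. Then $EY_\tau=v/\bar m$ and $E\tau<\infty$. Put $\tilde A_t=A_t+\bar mt$. This process is centred and independent of $\tau$, and $E|\tilde A_t|\le C(1+t)$. Hence $E\tilde A_\tau=0$ and
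$$
v\varphi(v)-v/\bar m=E\Bigl[\sup_t(\tilde A_t+Y_t)-(\tilde A_\tau+Y_\tau)\Bigr].
$$
Fix a path $\tilde A\not\equiv0$. By right-continuity there are disjoint nondegenerate intervals $I,I'\subset(0,\infty)$ and $\delta>0$ such that $\inf_{I'}\tilde A>\sup_I\tilde A+\delta$. With positive probability, $\tau\in I$ and $\sup_{I'}Y>Y_\tau-\delta$. On that event the nonnegative integrand above is positive. This proves the claim.

The two bounds show that $\varphi(v)\to1/\bar m$ as $v\to\infty$. Given $v_1<v_2$, choose $k$ close to $\bar m$ and then $\zeta$ large, so that $1/k+\gamma_k/(\zeta v_1)<\varphi(v_2)$. The second inequality in (8) then gives $\varphi(v_2)<\varphi(v_1)$. ∎

*Proof of Corollary 2.* Put $s^2=\sum_i\pi_i\sigma_i^2$ and change time by the clock $\int\sigma_J^2\,dt$. The result is a reflected MMBM with generator $c\,\mathrm{diag}(\sigma_i^{-2})Q$, drifts $\mu_i/\sigma_i^2$ and unit variance. Its stationary law is the original one weighted by $\sigma_J^2/s^2$. Its mean level is therefore $E[\sigma_J^2W]/s^2$, and its mean drift is negative.

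Theorem 1 applies to this process. The supremum of a finite-state Markov fluid process with negative mean drift has an exponential tail. So the additional assumptions hold whenever $\mu_i/\sigma_i^2$ is not constant.

Itô's formula for $W^2$ in stationarity gives $2E[\mu_JW]+s^2=0$. If $\alpha\mu_i+\beta\sigma_i^2=1$ for all $i$, it follows that
$$
EW=\beta\,E[\sigma_J^2W]-\tfrac12\alpha s^2 .
$$
This line misses the origin, so distinct points on it have distinct ratios $\mu_i/\sigma_i^2$. The three cases follow. ∎

## 4. Ross's original queue

Choose units so that $ES=1$, and put $\sigma^2=ES^2$. Constants in this section depend only on the law of $S$.

We use two classical facts of Palm theory [1, 4]. Let $P^0$ be the measure with density $\lambda(0)/\rho$, and let $\Lambda(t)=\int_{-t}^0\lambda(s)\,ds$.

- Under $P^0$, the right-continuous inverse $\Lambda^{-1}$ starts at $0$ and has stationary increments.
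- The mean customer delay $d(c)$ is the $P^0$-mean of the workload, and Brumelle's formula states that $w_G(c)=\rho\,(d(c)+\sigma^2/2)$.

Let $Y$ be an independent unit-rate compound Poisson process with jumps distributed as $S$. The workload has the law of $\sup_t\{Y_{\Lambda(ct)/c}-t\}$. Putting $L_s=Y_s-s$ and $A^c_s=s-c^{-1}\Lambda^{-1}(cs)$, we get
$$
d(c)=M_\infty(A^c+L)\quad\text{under }P^0 .
\tag{9}
$$

We also use the Komlós–Major–Tusnády theorem [8]. A centred random walk $(L_n)$, whose steps have variance $\sigma^2$ and a finite moment generating function near $0$, can be coupled with $B$ so that
$$
P\Bigl(\max_{j\le n}|L_j-\sigma B_j|>C\log n+x\Bigr)\le Ce^{-x/C}\qquad(n\ge1,\ x>0).
$$

*Proof of Theorem 3.* Take this coupling independent of the environment. The oscillations of $L$ and $B$ over unit intervals have exponential tails. A union bound over $n$ therefore gives an integrable $\xi\ge0$ such that $|L_s-\sigma B_s|\le\xi+C\log(2+s)$ for all $s$. Consequently, for $0<\eta\le1/2$,
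$$
|L_s-\sigma B_s|\le\eta\sqrt s+\xi+C\log(1/\eta)\qquad(s\ge0).
\tag{10}
$$

Fix $c$ and $T<\infty$, and write $A=A^c$. Put
$$
d=M_T(A+L),\qquad d_B=M_T(A+\sigma B).
$$
Both are finite because $A_s\le s$.

There is a constant $\kappa$ such that $x+1\le\kappa E(x+\sigma B_1)^+$ for all real $x$. By scaling, for $s<t$,
$$
A_s+\sqrt s\le\kappa E\bigl[(A_s+\sigma B_s)^+\mid A\bigr]
\le\kappa E\Bigl[\sup_{u<t}(A_u+\sigma B_u)\Bigm|A\Bigr].
$$
Hence $M_T\bigl((A_s+\sqrt s)_{s\ge0}\bigr)\le\kappa d_B$. Subadditivity and (10) now give
$$
d\le M_T\bigl((1-\eta)A+\sigma B\bigr)+\kappa\eta d_B+C\log(1/\eta),
$$
$$
M_T\bigl((1+\eta)A+\sigma B\bigr)\le d+\kappa\eta d_B+C\log(1/\eta).
$$
By homogeneity and Proposition 8,
$$
M_T\bigl((1-\eta)A+\sigma B\bigr)\le\frac{d_B}{1-\eta},\qquad
M_T\bigl((1+\eta)A+\sigma B\bigr)\ge\frac{d_B}{1+\eta}.
$$
Thus $|d-d_B|\le(2+\kappa)\eta d_B+C\log(1/\eta)$.

Choose $\eta=1/(2+d_B)$ and let $T\to\infty$. With $d_B(c)=M_\infty(A^c+\sigma B)$, we find that $d(c)$ and $d_B(c)$ are finite together. When they are finite,
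$$
|d(c)-d_B(c)|\le C\log\bigl(2+d_B(c)\bigr).
\tag{11}
$$

We may assume $d(c)<\infty$. Theorem 1 gives $d_B(c')\le d_B(c)$, and (11) implies $d_B(c)\le2d(c)+C$. Applying (11) at both speeds yields
$$
d(c')\le d(c)+C\log\bigl(2+d(c)\bigr).
$$
The first assertion follows from Brumelle's formula, since $\rho\log(2+x/\rho)\le C\log(2+x)$ for $x\ge0$.

The second assertion follows from Rolski's bound $w_G(c)\ge\rho\sigma^2/(2(1-\rho))$, because $\log(2+x)/x$ is decreasing. ∎

**An error term is necessary at every load.** Heyman [6] observed that a varying intensity can give exactly the same mean delay as a constant one. The following example builds on that observation.

Take $S\equiv1$, any $\rho\in(0,1)$, and $\lambda(t)=\rho+\varepsilon\cos2\pi(t+\Theta)$, where $0<\varepsilon<\rho$ and $\Theta$ is uniform on $[0,1]$. We show that $w_G(3/2)>w_G(1)$.

Let $H(t)=\int_0^t(\rho+\varepsilon\cos2\pi cs)\,ds$ and let $u$ be uniform on $[0,\rho/c]$. Let $s_1<s_2<\cdots$ be the points of an independent unit-rate Poisson process, and put $s_0=0$. Formula (9) becomes
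$$
d(c)=E\max_{n\ge0}f_n,\qquad f_n=n+H^{-1}(u-s_n)-H^{-1}(u).
$$
The average of $f_n$ over $u$ is $n-s_n/\rho$. Let $\nu$ maximize this average. Then $d(c)\ge Ef_\nu$, and $Ef_\nu$ does not depend on $c$.

- For $c=1$, we have $f_n=H^{-1}(u+n\rho-s_n)-H^{-1}(u)$. So $\nu$ maximizes $f_n$, and $d(1)=Ef_\nu$.
- For $c=3/2$, we have $H(t)-H(t-1)=\rho+\frac{2\varepsilon}{3\pi}\sin3\pi t$. With positive probability, $s_n>n\rho$ for all $n\ge1$ while $s_1<H(t)-H(t-1)$ at $t=H^{-1}(u)$. On this event $\nu=0$ but $f_1>f_0$. Hence $d(3/2)>Ef_\nu$.

## 5. Finite buffers

*Proof of Theorem 4.* We construct a periodic example and then approximate it by a Markov chain.

**The environment.** Let $m_0$ have period $9$, with
$$
m_0=0\ \text{ on }[0,1)\cup[7,8),\qquad m_0=1\ \text{ on }[1,7),\qquad m_0=20\ \text{ on }[8,9).
$$
We claim that every bounded interval $I$ satisfies
$$
\Bigl(5+\int_Im_0\Bigr)^2\ge\frac{121}8|I|.
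\tag{12}
$$
Call the unit intervals on which $m_0=20$ steep. If $I$ contains $j\ge1$ complete steep intervals, then $|I|\le19j$ and the left side is at least $400j$, so (12) holds.

Otherwise, deleting the steep parts at the ends of $I$ only decreases the left side minus the right side. We may therefore assume $I\subset[0,8]$. Put $u=|I\cap[1,7]|$. If $u=6$, then (12) follows from $|I|\le8$. If $u<6$, then $|I|\le1+u$ and $(5+u)^2\ge16(1+u)$. This proves (12).

Put $\delta=1/200$ and $m=m_0+\delta$. Consider unit variance, level $b$, and drift $-m(ct+\Theta)$, where $\Theta$ is uniform on $[0,9]$. We compare $c=5/b$ with $c=6/b$ as $b\to\infty$.

Multiply both time and level by $c$. The drift becomes $-m(t+\Theta)$, the variance becomes $c$, and the level $b$ becomes $5$ or $6$. The loss rate $\ell$ is unchanged. The expected excess changes by the factor $c$, which does not affect exponential rates.

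**The slower environment.** Fix $\Theta$ and $\varepsilon\in(0,1)$, and shift time so that $\Theta=0$. The event $W_t>5-\varepsilon$ is
$$
\sup_{s<t}\frac{\sqrt c\,(B_t-B_s)}{5-\varepsilon+\int_s^tm}>1 .
$$
Since $m\ge\delta$, this Gaussian supremum has mean $O(\sqrt c)$, uniformly in $t$. By (12), the variance of each term is at most $\frac{8c}{121}(1-\varepsilon/5)^{-2}$. Gaussian concentration [7] gives
$$
P(W>5-\varepsilon)\le\exp\Bigl\{-\Bigl(\tfrac{121}{80}(1-\varepsilon/5)^2-o(1)\Bigr)b\Bigr\}.
$$

The stationary finite-buffer content $Z$ is stochastically smaller than $W$. Apply Itô's formula to $\frac12((Z-5+\varepsilon)^+)^2$. Since the drift is negative,
$$
\varepsilon\ell\le\tfrac c2\,P(Z>5-\varepsilon).
$$
Also $E(W-5)^+\le\|W\|_q\,P(W>5)^{1-1/q}$ for $q>1$, and $W$ is dominated by an exponential variable of mean $c/(2\delta)$. Let $b\to\infty$, and then let $\varepsilon\to0$ and $q\to\infty$. Both the loss rate and the expected excess are at most
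$$
\exp\{-(1.5125-o(1))\,b\}.
$$

**The faster environment.** Let $X$ be the unreflected process, again with $\Theta=0$. The loss during $[0,8]$ is at least $(X_8-X_0-6)^+$. Also $W_t\ge X_t-X_0$, which we use for $t$ in an arbitrarily short interval ending at $8$.

The variable $X_8-X_0-6$ is normal with mean $-12.04$ and variance $48/b$. Hence both the loss rate and the expected excess are at least
$$
\exp\{-(12.04^2/96+o(1))\,b\},\qquad\text{where } 12.04^2/96<1.511 .
$$
Both ratios of faster to slower therefore tend to infinity. Fix $b$ so that they exceed $K$.

**Markov approximation.** Take the stationary cyclic chain on $\mathbb Z/9N\mathbb Z$ that moves from $j$ to $j+1$ at rate $cN$. Give state $j$ the drift $-m(j/N)$. As $N\to\infty$, the integrated drift converges in law, locally uniformly, to that of the periodic model.

All drifts are at most $-\delta$, so $E(W-b)^+$ converges by dominated convergence.

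Let $D_t$ be the loss up to time $t$ from an empty buffer. Changing the initial content changes this loss by at most $b$, so $|\ell-ED_t/t|\le b/t$ in every model. For fixed $t$, the variable $D_t$ is a continuous function of the input path and is dominated by the loss under zero drift. Hence $ED_t$ converges, and so does $\ell$.

For large $N$, both ratios still exceed $K$. ∎

## 6. What remains open

For Brownian noise, the mean is monotone in every stationary environment, whereas expected excesses and loss rates need not be. For Ross's original queue, I do not know which service laws give exact monotonicity in every environment. In particular, for exponential service this paper gives only the bound of Theorem 3. I also do not know whether the logarithm in that theorem can be replaced by a constant.
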